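\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ass}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Higher-Order Accurate Inference in Matched-Pair Experiments without Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the accuracy of confidence intervals for the population average treatment effect in experiments with $n$ matched pairs. The standard asymptotically exact interval compares neighboring pairs. With $d\geq3$ covariates its worst-case coverage error is of order $n^{-2/d}$ over Lipschitz models, and without smoothness the error need not vanish. For pairs formed by sorting on a fixed index, we propose a tuning-free interval whose coverage error is $O(1/n)$, uniformly over all distributions that satisfy a moment bound and Cram\'er's condition. Neither smoothness nor close matches are required, and the dimension is arbitrary. A skewness correction makes one-sided tests uniformly second-order accurate, even though the skewness depends on a treatment pattern that the design never assigns. The two-sided result extends to matched tuples and to sampling with one unit per stratum.
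\end{abstract}

\section{Introduction}

Pairing similar units and treating one member of each pair is a common way to run a field experiment (Bruhn and McKenzie, 2009). A standard method is to sort the units on a baseline outcome or a predicted score and to pair consecutive units. Bai (2022) shows that sorting on a suitable index is optimal among stratified designs that treat each unit with probability one half. The design has an old weakness. No stratum contains two units with the same treatment, so the variance cannot be estimated within strata. Surveys with one unit per stratum have the same problem, and Athey and Imbens (2017) advise experimenters to avoid it by using larger strata.

The usual remedy is to pool neighboring strata (Hansen, Hurwitz and Madow, 1953; Abadie and Imbens, 2008). Bai, Romano and Shaikh (2022) prove that a $t$-test based on such ``pairs of pairs'' is asymptotically exact for the population average treatment effect (ATE), provided that neighboring pairs are close and the conditional moments are Lipschitz. With $d$ covariates, however, neighbors are typically at distance $n^{-1/d}$. This leaves two questions. Can inference with matched pairs be exact uniformly over distributions, with no smoothness? Can it be as accurate as in i.i.d.\ sampling, where Student's interval has coverage error $O(1/n)$ and a skewness correction gives one-sided error $o(n^{-1/2})$ (Hall, 1992)? To our knowledge both have been open, and no rate has been established for the coverage error of the pairs-of-pairs interval.

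We answer both questions affirmatively for pairs formed by sorting. A sorted list can be cut into consecutive pairs in two ways. The experiment uses $(1,2),(3,4),\dots$ and leaves $(2,3),(4,5),\dots$ unused. When units are sampled independently, averages over the two sets have the same expectation up to $O(1/n)$, however irregularly the outcomes depend on the covariates. The two members of an unused pair receive independent treatments, so they reveal the same-treatment contrasts that the design hides. The resulting interval has coverage error $O(1/n)$ with a constant that does not depend on the covariate space.

One-sided inference meets a further obstacle. The skewness term of the Edgeworth expansion involves the treated outcomes of three consecutive units, and three consecutive units are never all treated. We recover this term by extrapolating from non-consecutive triples. The corrected test has error $O((n\log n)^{-1/2})$, again uniformly and without smoothness. For other matching algorithms, such as minimum-distance matching, our results are weaker. They need Lipschitz conditions and give second-order accuracy only for $d\leq3$.

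Several lines of work are close to ours. Fuller (1970) obtains an unbiased variance estimator with one unit per stratum by randomizing the stratum boundaries. Our estimator rests on the same principle, but we show that i.i.d.\ sampling already supplies the randomization, so the design need not be changed. Differences between same-treatment neighbors are used for variance estimation by Abadie and Imbens (2006). Cytrynbaum (2021) extends first-order exact inference to general fine stratification, and Cytrynbaum (2026) shows that no pairing has worst-case excess variance of smaller order than $n^{-2/d}$. In the design-based framework, Bai, Huang, Romano, Shaikh and Tabord-Meehan (2026) show that pairs-of-pairs estimators can be badly biased without smoothness. The closest higher-order results are the design-based refinements of Imbens and Menzel (2021) and Yu, Zhu and Liu (2024). They require two treated and two control units in each stratum and therefore exclude pairs. Our extrapolation is in the spirit of Good and Toulmin (1956) and Wu and Yang (2019). Our proofs use the conditioning device of G\"otze and Hipp (1983) and a splitting argument of the kind used for $U$-statistics by Callaert and Janssen (1978).

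Section \ref{sec:setup} states the assumptions, and Section \ref{sec:var} introduces the variance estimator. Section \ref{sec:inf} treats the pairs-of-pairs interval, the new two-sided interval, the one-sided correction and matched tuples. Section \ref{sec:guide} summarizes the procedure, and Section \ref{sec:concl} closes with what remains open. All proofs are in the appendices.

\section{Setup and Notation}\label{sec:setup}

There are $N=2n$ units. Unit $i$ has potential outcomes $Y_i(1),Y_i(0)$, covariates $X_i$ in an arbitrary measurable space, treatment $A_i\in\{0,1\}$ and observed outcome $Y_i=Y_i(A_i)$. The target is $\Delta=\E\{Y(1)-Y(0)\}$.

\begin{ass}\label{ass:design}
\begin{enumerate}[label=(\roman*)]
\item The vectors $(Y_i(1),Y_i(0),X_i)$ are drawn independently from a law $P$.
\item The units are sorted by $h(X_i)$, with ties broken at random, and relabeled in that order. The real-valued function $h$ is chosen independently of the sample.
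\item The vectors $(A_{2j-1},A_{2j})$, $j\leq n$, are i.i.d.\ uniform on $\{(1,0),(0,1)\}$ and independent of everything else.
\end{enumerate}
\end{ass}

The index may be a single covariate, a score fitted on pilot data, or the position of $X$ along a space-filling curve. It may change with $n$.

\begin{ass}\label{ass:reg}
For constants $q\geq4$, $M<\infty$ and $\rho<1$, almost surely,
\[
\E\{|Y(a)|^q\mid X\}\leq M\quad(a=0,1),\qquad \sup_{|t|\geq1}\big|\E\{e^{\ii tY(1)}\mid X\}\big|\leq\rho .
\]
\end{ass}

We write $\mathcal P_q$ for the set of these laws. The second requirement is a conditional Cram\'er condition, which asks that the treated outcome contain some continuous noise. Nothing restricts how the outcome distribution varies with $X$. Positive constants $c,C$ and the constants in $O(\cdot)$ depend only on $M$, $\rho$, the nominal level and the bounded range of the argument $x$ below. In Theorems \ref{thm:pp}, \ref{thm:one}(iii) and \ref{thm:tuple} they may also depend on the fixed dimension or design parameters named there. Bounds are asserted for $n\geq C$.

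Let $D_j$ be the treated minus the control outcome in pair $j$, and put
\[
\hat\Delta=\frac1n\sum_{j=1}^nD_j,\qquad S=\sqrt n(\hat\Delta-\Delta),\qquad\nu^2=\Var(S).
\]
Let $\tilde Y_i(a)=Y_i(a)-a\Delta$ and $\tilde Y_i=\tilde Y_i(A_i)$, and define
\[
\tau_i=\tilde Y_i(1)-\tilde Y_i(0),\qquad g_i=\tfrac12\{\tilde Y_i(1)+\tilde Y_i(0)\},\qquad s_i=2A_i-1 .
\]
Then $\E\tau=0$, $\tilde Y_i=g_i+s_i\tau_i/2$, and
\begin{equation}\label{eq:D}
D_j-\Delta=\tfrac12(\tau_{2j-1}+\tau_{2j})+s_{2j-1}(g_{2j-1}-g_{2j}).
\end{equation}
Finally, $\Phi$ and $\phi$ are the standard normal distribution function and density, and $z_\alpha=\Phi^{-1}(1-\alpha)$.

\section{Variance Estimation}\label{sec:var}

It follows from \eqref{eq:D} that, for any pairing based on covariates,
\[
\nu^2=\frac1{2n}\sum_{j=1}^n\E(D_j-\Delta)^2+\frac1{4n}\sum_{j=1}^n\sum_{a=0,1}\E\{Y_{2j-1}(a)-Y_{2j}(a)\}^2 .
\]
The second term compares the members of a pair under a common treatment, which is never observed. We estimate it from the unused pairs:
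\begin{equation}\label{eq:V}
\hat V=\frac1{2n}\sum_{j=1}^n(D_j-\hat\Delta)^2+\frac1n\sum_{j=1}^{n-1}1\{A_{2j}=A_{2j+1}\}(Y_{2j}-Y_{2j+1})^2 .
\end{equation}

\begin{thm}\label{thm:var}
Under Assumption \ref{ass:design}, for every $P\in\mathcal P_4$,
\[
|\E\hat V-\nu^2|\leq C/n\qquad\text{and}\qquad\E(\hat V-\nu^2)^2\leq C/n .
\]
\end{thm}

We note two features. First, $\hat V$ is nonnegative and has no tuning parameter. Second, its target is the finite-sample variance $\nu^2$, which includes the cost of imperfect matches. Without smoothness there is no uniform rate at which $\nu^2$ approaches its limit, and our arguments do not use that limit.

\section{Higher-Order Inference}\label{sec:inf}

\subsection{The Pairs-of-Pairs Interval}

For even $n$, the variance estimator of Bai, Romano and Shaikh (2022) can be written as
\[
\hat V^{pp}=\frac1{2n}\sum_{j=1}^n(D_j-\hat\Delta)^2+\frac1{2n}\sum_{j=1}^{n/2}(D_{2j-1}-D_{2j})^2 .
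\]
We analyze it under a general matching algorithm.

\begin{ass}\label{ass:lip}
Parts (i) and (iii) of Assumption \ref{ass:design} hold, $n$ is even and $X\in[0,1]^d$.
\begin{enumerate}[label=(\roman*)]
\item The units are relabeled by a rule that uses only covariates and independent randomness, and $n^{-1}\sum_{i<N}\|X_i-X_{i+1}\|^2\leq r_n\leq1$ almost surely, for a constant $r_n$.
\item The functions $\E\{Y(a)^l\mid X=x\}$, $a=0,1$, $l=1,2,3$, are $M$-Lipschitz on the support of $X$.
\end{enumerate}
\end{ass}

The Hilbert curve is H\"older continuous with exponent $1/d$ (see He and Owen, 2016). Sorting along it therefore gives $r_n=O(n^{-2/d})$ for $d\geq2$. The same rate holds for the matching that minimizes total squared distance, if its pairs are listed in the Hilbert order of their midpoints. Let $\bar g(X)=\E(g\mid X)$ and
\[
\gamma=\E\big[\{\tilde Y(1)-\bar g(X)\}^3-\{\tilde Y(0)-\bar g(X)\}^3\big].
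\]

\begin{thm}\label{thm:pp}
\begin{enumerate}[label=(\roman*)]
\item Under Assumption \ref{ass:lip}, uniformly over $P\in\mathcal P_4$ and bounded $x$,
\[
\Pb\big(S\leq x\sqrt{\hat V^{pp}}\big)=\Phi(x)+\frac{\gamma(2x^2+1)}{6\nu^3\sqrt n}\,\phi(x)+O(n^{-1}+r_n).
\]
\item Suppose that Assumption \ref{ass:design} holds, $h$ is one-to-one on $[0,1]^d$, $n$ is even, $M$ is large enough and $\rho\geq e^{-1/2}$. There is a law in $\mathcal P_6$ satisfying Assumption \ref{ass:lip}(ii) under which
\[
\Pb\big(|S|\leq z_{\alpha/2}\sqrt{\hat V^{pp}}\big)\geq1-\alpha+cn^{-2/d}-C/n .
\]
There is also a law in $\mathcal P_6$ under which this probability is at least $1-\alpha+c$.
\end{enumerate}
\end{thm}

For Hilbert-sorted pairs and $d\geq3$, the worst-case coverage error over the Lipschitz class is thus exactly of order $n^{-2/d}$. Over $\mathcal P_6$ it does not tend to zero. The reason is that $\hat V^{pp}$ compares units up to three places apart, while matched units are one place apart.

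\subsection{Two-Sided Intervals without Smoothness}

For three units $i,l,l'$, let
\[
\Gamma(i;l,l')=\tfrac14\tau_i^3+3\tau_i(g_i-g_l)(g_i-g_{l'}),
\]
and define
\[
\kappa_1=\frac1N\sum_{i=2}^{N-1}\E\,\Gamma(i;i-1,i+1),\qquad
\kappa_2=\frac1{2N}\sum_{i=2}^{N-1}\E\{\Gamma(i-1;i,i+1)+\Gamma(i+1;i,i-1)\}.
\]

\begin{thm}\label{thm:two}
Under Assumption \ref{ass:design}, uniformly over $P\in\mathcal P_4$ and bounded $x$,
\begin{equation}\label{eq:edge}
\Pb\big(S\leq x\sqrt{\hat V}\big)=\Phi(x)+\frac{\kappa_1+(\kappa_1+\kappa_2)x^2}{6\nu^3\sqrt n}\,\phi(x)+O(n^{-1}).
\end{equation}
In particular,
\[
\sup_{P\in\mathcal P_4}\Big|\Pb\Big(|\hat\Delta-\Delta|\leq z_{\alpha/2}\sqrt{\hat V/n}\Big)-(1-\alpha)\Big|\leq C/n .
\]
\end{thm}

Two comments apply. First, the rate is that of Student's interval for an i.i.d.\ mean. The constant depends on neither $h$ nor the covariate space, so the dimension may grow with $n$ at any speed. Second, the point estimator and the design are the usual ones. The theorem therefore applies to completed experiments whose sort order was recorded.

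\subsection{One-Sided Tests without Smoothness}

To remove the $n^{-1/2}$ term in \eqref{eq:edge} we must estimate $\kappa_1$ and $\kappa_2$. Let $\hat Y_i=Y_i-A_i\hat\Delta$, and define
\[
K(i;l,l')=2s_i\big\{y^3-\tfrac34(\hat Y_l-\hat Y_{l'})^2y\big\},\qquad\text{where }y=\hat Y_i-\tfrac12(\hat Y_l+\hat Y_{l'}).
\]
With $\Delta$ in place of $\hat\Delta$, this is unbiased for $\Gamma(i;l,l')$ whenever the three units lie in different pairs. Three consecutive units never do. We therefore skip $p\geq1$ units on the left and $p'\geq1$ on the right, and extrapolate to $p=p'=0$. For an integer $m\geq1$, let
\[
c_p=\frac{(-1)^{p+1}}{m}\binom{m+1}{p+1},\qquad p=1,\dots,m .
\]
Writing $l=i-1-p$ and $l'=i+1+p'$, set
\begin{align*}
\hat\kappa_1&=\frac1N\sum_{i=m+2}^{N-m-1}\sum_{p,p'=1}^mc_pc_{p'}K(i;l,l'),\\
\hat\kappa_2&=\frac1{2N}\sum_{i=m+2}^{N-m-1}\sum_{p,p'=1}^mc_pc_{p'}\{K(l;i,l')+K(l';i,l)\}.
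\end{align*}
The corrected critical value is
\begin{equation}\label{eq:crit}
\hat z_\alpha=z_\alpha-\frac{\hat\kappa_1+(\hat\kappa_1+\hat\kappa_2)z_\alpha^2}{6\hat V^{3/2}\sqrt n}.
\end{equation}

\begin{thm}\label{thm:one}
Fix $\alpha\in(0,1)$ and let $e_n(P)=|\Pb(S>\hat z_\alpha\sqrt{\hat V})-\alpha|$.
\begin{enumerate}[label=(\roman*)]
\item Under Assumption \ref{ass:design}, if $1\leq m\leq1+(\log n)/20$, then
\[
\sup_{P\in\mathcal P_6}e_n(P)\leq C(mn)^{-1/2}.
\]
The choice $m=\lceil(\log n)/20\rceil$ gives the uniform rate $(n\log n)^{-1/2}$.
\item Under Assumption \ref{ass:design}, if $m$, $h$ and $P\in\mathcal P_6$ are fixed, then $e_n(P)=o(n^{-1/2})$.
\item Under Assumption \ref{ass:lip}, take $m=1$ and replace $\hat V$ by $\hat V^{pp}$. If $r_n=o(n^{-1/2})$, then $e_n(P)=o(n^{-1/2})$ uniformly over the laws in $\mathcal P_6$ that satisfy that assumption.
\end{enumerate}
\end{thm}

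Replacing $\alpha$ by $1-\alpha$ gives the test against the opposite alternative. Part (iii) covers minimum-distance matching with up to three covariates.

\subsection{Matched Tuples and One Unit per Stratum}

Now let $N=kn$ for a fixed $k\geq2$. Sort the units as before and cut the list into consecutive groups $G_1,\dots,G_n$ of size $k$. Within each group, assign the labels $1,\dots,k$ by an independent uniform permutation. A unit with label $A_i=a$ reveals $Y_i=Y_i(a)$. For fixed coefficients with $\beta_1\neq0$, the target $\theta=\sum_a\beta_a\E Y(a)$ is estimated by $\hat\theta=\sum_a\beta_a\bar Y_a$, where $\bar Y_a$ is the mean outcome with label $a$. This covers several treatments and unequal allocations, because labels may share a treatment. It also covers one-per-stratum sampling from an i.i.d.\ frame, for which $\beta=(1,0,\dots,0)$.

Let $\hat e_i=\beta_{A_i}(Y_i-\bar Y_{A_i})$, and let $I_l$ be the set of $i\leq N-l$ such that $i$ and $i+l$ lie in different groups. Define
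\begin{equation}\label{eq:Vk}
\hat V_k=\frac1n\sum_{j=1}^n\Big(\sum_{i\in G_j}\hat e_i\Big)^2-\frac2n\sum_{l=1}^{k-1}\frac{k-l}{l}\sum_{i\in I_l}\hat e_i\hat e_{i+l}.
\end{equation}

\begin{thm}\label{thm:tuple}
Suppose that Assumption \ref{ass:reg} holds with $q=4$, with the moment bound imposed on all $k$ potential outcomes. Then, uniformly over such laws,
\[
\Pb\Big(|\hat\theta-\theta|\leq z_{\alpha/2}\sqrt{\max(\hat V_k,0)/n}\Big)=1-\alpha+O(n^{-1}).
\]
\end{thm}

\section{Computation and Guidance for Practitioners}\label{sec:guide}

The procedure has three steps.
\begin{enumerate}
\item Fix an index, sort the units, pair consecutive units and randomize. Keep the full sort order, including the order within each pair.
\item Compute $\hat\Delta$ and $\hat V$ from \eqref{eq:V}, and report $\hat\Delta\pm z_{\alpha/2}(\hat V/n)^{1/2}$.
\item For a one-sided test, compare the $t$-statistic with $\hat z_\alpha$ in \eqref{eq:crit}. At any realistic sample size the rule in Theorem \ref{thm:one}(i) gives $m=1$, so that only the triples $(i-2,i,i+2)$ are used.
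\end{enumerate}
After sorting, the cost is linear in $n$ for fixed $m$. These recommendations rest on the theorems above. We have not optimized the constants and report no simulations.

\section{Conclusion}\label{sec:concl}

When pairs are formed by sorting, the pairs that the experiment did not use identify its variance. This gives inference with the usual i.i.d.\ order of accuracy, with no smoothness and no dependence on dimension.

Three questions remain. We do not know whether a comparable result holds for minimum-distance matching with $d\geq4$, where there is no evident second matching with the same distribution. Our Cram\'er condition excludes experiments in which both potential outcomes are discrete. We also do not know whether the uniform one-sided rate $(n\log n)^{-1/2}$ can be improved.

\appendix

\section{A General Expansion}\label{app:gen}

Let $Z_1,\dots,Z_n$ be independent given a $\sigma$-field $\U$, and let $Z_{n+1}$ be constant. Call $F=F_0+n^{-1}\sum_{j\leq n}f_j$ a \emph{local average} if $F_0$ is $\U$-measurable, $f_j$ is measurable with respect to $(\U,Z_j,Z_{j+1})$, $\E(f_j\mid\U)=0$ and $\E(f_j^2\mid\U)\leq C$. Let
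\[
S=B+n^{-1/2}\sum_{j\leq n}\xi_j,\qquad V=V_0+n^{-1}\sum_{j\leq n}w_j,
\]
where $V$ is a local average. Here $\sqrt nB$ is a sum of at most $Cn$ i.i.d., centered, $\U$-measurable variables bounded by $C$. Each $\xi_j$ is measurable with respect to $(\U,Z_j)$ and has $\E(\xi_j\mid\U)=0$. With $\xi_{n+1}=0$, put
\[
\sigma^2=\frac1n\sum_j\E(\xi_j^2\mid\U),\qquad\mu=\frac1n\sum_j\E(\xi_j^3\mid\U),\qquad\chi=\frac1n\sum_j\E\{w_j(\xi_j+\xi_{j+1})\mid\U\}.
\]
Write $\nu^2=\Var S$ and $\bar v=\E V$. Conditioning on $\U$ gives $\nu^2=\Var B+\E\sigma^2$ and
\begin{equation}\label{eq:cum}
\E S^3=\E B^3+3\Cov(\sigma^2,B)+n^{-1/2}\E\mu,\qquad\Cov(S,V)=\Cov(V_0,B)+n^{-1/2}\E\chi .
\end{equation}

\begin{prop}\label{prop:gen}
Let $\eps\in[1/n,C]$, let $\hat V$ be a random variable, and assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item $\E(\xi_j^4\mid\U)\leq C$, $1-|\E(e^{\ii u\xi_j}\mid\U)|^2\geq c\min(u^2,1)$ for all $u$, and $c\leq\bar v\leq C$.
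\item Each of $V_0,\sigma^2,\mu,\chi$ has variance at most $C\eps$. For $R\in\{V_0,\sigma^2\}$ and $|t|\leq c\sqrt n$,
\[
\big|\E\{(R-\E R)e^{\ii tB}\}-\ii t\Cov(R,B)\,\E e^{\ii tB}\big|\leq C\eps(1+t^2).
\]
\item $|\hat V-V|\leq C\sum_aF_a^2$ for at most $C$ local averages with $\E F_a^2\leq C\eps$.
\end{enumerate}
Let $y=x\sqrt{\bar v}/\nu$ and $\hat V_+=\max(\hat V,0)$. Then, uniformly over bounded $x$,
\[
\Pb\Big(S\leq x\sqrt{\hat V_+}\Big)=\Phi(y)+\phi(y)\Big\{\frac{y^2\Cov(S,V)}{2\nu\bar v}-\frac{(y^2-1)\E S^3}{6\nu^3}\Big\}+O(\eps).
\]
The same holds with strict inequality in the event.
\end{prop}

We use two inequalities of Esseen (see Petrov, 1995). Let $L$ be a random variable. Let $G$ be differentiable and of bounded variation, with limits $0$ at $-\infty$ and $1$ at $+\infty$ and with Fourier--Stieltjes transform $\hat G$. For all $T,b>0$ and all $z$, with an absolute constant $C$,
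\begin{align}
|\Pb(L\leq z)-G(z)|&\leq C\int_{-T}^T\frac{|\E e^{\ii tL}-\hat G(t)|}{|t|}\,dt+\frac{C\sup|G'|}{T},\label{eq:es1}\\
\Pb(|L-z|\leq b)&\leq Cb\int_{|t|\leq1/b}|\E e^{\ii tL}|\,dt.\label{eq:es2}
\end{align}

\begin{proof}
Let $L=S-\lambda(V-\bar v)$ with $|\lambda|\leq C$. Condition (A1) implies $c\leq\sigma^2\leq C$. Steps (1)--(3) expand the law of $L$, and Step (4) passes to the studentized statistic.

\medskip\noindent\textbf{Step (1).} Split $\{1,\dots,n\}$ into three consecutive segments of nearly equal length. In segment $a$, choose a set $J_a$ of at least $cn$ indices that are at distance at least $3$ from one another and from the ends of the segment. Put
\[
\Pi_a(t)=\big|\E(e^{\ii tL}\mid\U,\ Z_l,\ l\notin J_a)\big|,\qquad u=t/\sqrt n .
\]
Then $\Pi_a(t)=\prod_{j\in J_a}|\pi_j|$, where $\pi_j$ is the expectation over $Z_j$ of $\exp\{\ii u(\xi_j+\eta_j)\}$ and $\eta_j=-\lambda n^{-1/2}(w_{j-1}+w_j)$. Given $\U$, the variable $\pi_j$ depends only on $Z_{j-1}$ and $Z_{j+1}$. The $\pi_j$ are therefore conditionally independent of one another and of any sum $\sum f_j$ over the other segments.

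Let primes denote quantities computed with a conditionally independent copy of $Z_j$. Using $1-\cos(a+b)\geq(1-\cos a)/2-b^2/2$ and (A1),
\[
\E(|\pi_j|^2\mid\U)=\E\big[\cos\{u(\xi_j-\xi_j')+u(\eta_j-\eta_j')\}\mid\U\big]\leq1-c\min(u^2,1)+Cu^2/n .
\]
For a small enough constant $c_0>0$, it follows that
\begin{equation}\label{eq:damp}
\E\{\Pi_a(t)\mid\U\}\leq\exp\{-c\min(t^2,n)\},\qquad|t|\leq c_0n .
\end{equation}

\medskip\noindent\textbf{Step (2).} Let $|t|\leq c_1\sqrt n$ with $c_1$ small, and let $\varrho(t)$ stand for any function of the form $C|t|e^{-ct^2}$. Write $Q=V-V_0=Q_1+Q_2+Q_3$ according to the segments, and let
\[
\psi(t,\lambda)=\E[\exp\{\ii t(S-B)-\ii t\lambda Q\}\mid\U].
\]
Each product $Q_aQ_b$ leaves one segment unused, and $\E(|Q_aQ_b|\mid\U)\leq C/n$. Conditioning as in Step (1) on the unused segment and applying \eqref{eq:damp} gives $|\partial_\lambda^2\psi|\leq\varrho(t)/n$.

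Let $\varphi_j(u)=\E(e^{\ii u\xi_j}\mid\U)$. Expanding $\sum_j\log\varphi_j(u)$ to third order gives
\[
\psi(t,0)=e^{-t^2\sigma^2/2}\Big\{1+\frac{(\ii t)^3\mu}{6\sqrt n}\Big\}+O(\varrho(t)/n).
\]
Next,
\[
\partial_\lambda\psi(t,0)=-\frac{\ii t}n\sum_j\E\{w_je^{\ii u(\xi_j+\xi_{j+1})}\mid\U\}\prod_{l\neq j,j+1}\varphi_l(u).
\]
The conditional expectation equals $\ii u\E\{w_j(\xi_j+\xi_{j+1})\mid\U\}+O(u^2)$, by the Cauchy--Schwarz inequality and the moment bounds. The product equals $e^{-t^2\sigma^2/2}+O(\varrho(t)/\sqrt n)$. Taylor's formula in $\lambda$ now yields
\begin{equation}\label{eq:cond}
\psi(t,\lambda)=e^{-t^2\sigma^2/2}\Big\{1+\frac{(\ii t)^3\mu}{6\sqrt n}-\frac{\lambda(\ii t)^2\chi}{\sqrt n}\Big\}+O(\varrho(t)/n).
\end{equation}

\medskip\noindent\textbf{Step (3).} Let $\delta_0=V_0-\bar v$ and $\delta_1=\sigma^2-\E\sigma^2$. We have $\E e^{\ii tL}=\E\{e^{\ii tB-\ii t\lambda\delta_0}\psi(t,\lambda)\}$. Since $\sigma^2\geq c$,
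\[
e^{-\ii t\lambda\delta_0-t^2\sigma^2/2}=e^{-t^2\E\sigma^2/2}\big(1-\ii t\lambda\delta_0-t^2\delta_1/2\big)+O\big((\delta_0^2+\delta_1^2)\varrho(t)\big).
\]
In the terms of \eqref{eq:cond} that carry the factor $n^{-1/2}$, we may replace $V_0,\sigma^2,\mu,\chi$ by their means. By (A2), the expected error is $O(n^{-1/2}\eps^{1/2}\varrho(t))=O(\eps\varrho(t))$. Moreover,
\[
\E e^{\ii tB}=e^{-t^2\Var B/2}\{1+(\ii t)^3\E B^3/6\}+O\big(n^{-1}(t^4+t^6)e^{Cc_1t^2}\big).
\]
For small $c_1$, the last exponential is absorbed by $e^{-t^2\E\sigma^2/2}$. Now apply (A2) to $\E(\delta_0e^{\ii tB})$ and $\E(\delta_1e^{\ii tB})$, note that their covariances with $B$ are $O(\eps^{1/2})$, and collect terms with \eqref{eq:cum}. The result is
\[
\E e^{\ii tL}=e^{-t^2\nu^2/2}\big\{1+(\ii t)^3\E S^3/6-\lambda(\ii t)^2\Cov(S,V)\big\}+O(\eps\varrho(t)).
\]
For $c_1\sqrt n\leq|t|\leq c_0n$, \eqref{eq:damp} gives $|\E e^{\ii tL}|\leq e^{-cn}$. By \eqref{eq:es1} with $T=c_0n$, uniformly in $y$,
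\begin{equation}\label{eq:L}
\Pb(L\leq\nu y)=\Phi(y)+\phi(y)\Big\{\frac{\lambda y\Cov(S,V)}{\nu^2}-\frac{(y^2-1)\E S^3}{6\nu^3}\Big\}+O(\eps).
\end{equation}

\medskip\noindent\textbf{Step (4).} Take $\lambda=x/(2\sqrt{\bar v})$ and $H=(V-\bar v)^2+\sum_aF_a^2$, so that $\E H\leq C\eps$. For every real $v$,
\[
\big|\sqrt{v_+}-\sqrt{\bar v}-(v-\bar v)/(2\sqrt{\bar v})\big|\leq C(v-\bar v)^2 .
\]
On $\{H\leq1\}$ we therefore have $S-x\hat V_+^{1/2}=L-x\sqrt{\bar v}+O(H)$. Since $\Pb(H>1)\leq C\eps$, it remains to show that $\Pb(|L-z|\leq CH)\leq C\eps$ for every $z$.

The variable $H$ is at most a constant times the maximum of boundedly many nonnegative terms $H'$ with $\E H'\leq C\eps$. Each $H'$ is either $\U$-measurable or the square of a sum $n^{-1}\sum f_j$ over one segment. Fix such a term and a segment $a$ that it does not use. Apply \eqref{eq:es2} given $\U$ and $(Z_l)_{l\notin J_a}$, with $b=CH'+1/(c_0n)$. The conditional independence in Step (1) and \eqref{eq:damp} give
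\[
\Pb(|L-z|\leq CH')\leq C\,\E\Big\{(H'+n^{-1})\int_{|t|\leq c_0n}\Pi_a(t)\,dt\Big\}\leq C\eps .
\]
Together with \eqref{eq:L} at $y=x\sqrt{\bar v}/\nu$, this proves the expansion for both the weak and the strict inequality.
\end{proof}

\section{Proofs of Theorems \ref{thm:var} and \ref{thm:two}}\label{app:two}

Let $U_i$ be the value at $h(X_i)$ of the distribution function of $h(X)$, randomized at atoms by the tie-breaking variable. Before sorting, the $U_i$ are i.i.d.\ uniform on $[0,1]$. After sorting, they are uniform order statistics. Given $\U=\sigma(U_1,\dots,U_N)$, the units are independent, and unit $i$ has the conditional law given $U=U_i$ (Bhattacharya, 1974). Assumption \ref{ass:reg} holds with $U$ in place of $X$, by iterated expectations. Let $\W$ be generated by $\U$ and all potential outcomes. Let $V$ and $V^{pp}$ denote $\hat V$ and $\hat V^{pp}$ with $\hat\Delta$ replaced by $\Delta$.

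\medskip\noindent\textbf{Step (1).} We verify (A1)--(A3) with $\eps=1/n$, for both $V$ and $V^{pp}$. Let $Z_j$ consist of the potential outcomes and assignment of pair $j$, and put
\[
\xi_j=D_j-\E(D_j\mid\U),\qquad B=\frac1{2\sqrt n}\sum_i\E(\tau_i\mid U_i).
\]
Conditioning on the assignment shows that $|\varphi_j(u)|\leq\rho$ for $|u|\geq1$. The inequality $1-|\varphi_j(2u)|^2\leq4(1-|\varphi_j(u)|^2)$ then gives $1-|\varphi_j(u)|^2\geq(1-\rho^2)u^2/4$ for $|u|\leq1$. The moment conditions follow from $q\geq4$, and $\bar v\geq\E\sigma^2/2\geq c$. This proves (A1).

Up to a term bounded by $C/n$, each of $V_0,\sigma^2,\mu,\chi$ is $n^{-1}$ times a sum of boundedly many statistics $R_a$ of the form in Lemma \ref{lem:order}, with period and window length at most $4$. Parts (ii) and (iii) of that lemma give (A2). Condition (A3) holds because $V-\hat V=(\hat\Delta-\Delta)^2/2$ and $\hat\Delta-\Delta$ is a local average with second moment $O(1/n)$.

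\medskip\noindent\textbf{Step (2).} By \eqref{eq:D}, $S=B^*+S^*$, where
\[
B^*=\frac1{2\sqrt n}\sum_i\tau_i,\qquad S^*=\frac1{\sqrt n}\sum_{i\text{ odd}}s_i(g_i-g_{i+1}).
\]
Given $\W$, the variable $S^*$ is symmetric. Hence
\begin{equation}\label{eq:nu}
\nu^2=\tfrac12\E\tau^2+\frac1n\sum_{i\text{ odd}}\E(g_i-g_{i+1})^2 .
\end{equation}
For even $i<N$, the signs $s_i$ and $s_{i+1}$ are independent, and
\begin{align}
1\{s_i=s_{i+1}\}(Y_i-Y_{i+1})^2={}&\frac{1+s_is_{i+1}}2\Big\{(g_i-g_{i+1})^2+\frac{(\tau_i-\tau_{i+1})^2}4\Big\}\notag\\
&+\frac{s_i+s_{i+1}}2(g_i-g_{i+1})(\tau_i-\tau_{i+1}).\label{eq:link}
\end{align}
Combining this with \eqref{eq:D},
\begin{equation}\label{eq:EV}
n\E(V\mid\W)=\frac14\sum_{i\leq N}\tau_i^2+\frac12\sum_{i<N}(g_i-g_{i+1})^2+\frac14\sum_{i<N}(-1)^{i-1}\tau_i\tau_{i+1}-\frac{\tau_1^2+\tau_N^2}8 .
\end{equation}
By Lemma \ref{lem:order}(i), applied to conditional expectations given $\U$, sums over odd and over even $i$ have the same expectation up to $O(1)$. Comparing \eqref{eq:nu} and \eqref{eq:EV} gives $\bar v=\nu^2+O(1/n)$. Also $\Var V\leq C/n$ by Step (1), and $\E(\hat\Delta-\Delta)^4\leq C/n^2$. Theorem \ref{thm:var} follows.

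\medskip\noindent\textbf{Step (3).} We compute the two coefficients in Proposition \ref{prop:gen}. For a function $f$ of three consecutive units, indexed by $-,0,+$, write $\langle f\rangle=N^{-1}\sum_{i=2}^{N-1}\E f(i-1,i,i+1)$. Let
\begin{align*}
\vartheta_1&=\langle\tau_0(g_0-g_-)(g_0-g_+)\rangle,\\
\vartheta_2&=\tfrac12\langle\tau_+(g_+-g_0)(g_+-g_-)+\tau_-(g_--g_0)(g_--g_+)\rangle .
\end{align*}
Then $\kappa_l=\E\tau^3/4+3\vartheta_l+O(1/n)$ for $l=1,2$. We use Lemma \ref{lem:cov} and the identity
\[
(g_0-g_-)^2+(g_0-g_+)^2-(g_+-g_-)^2=2(g_0-g_-)(g_0-g_+).
\]
They show that the covariance of $\sum_i\tau_i$ with $\sum(g_i-g_{i+1})^2$ is $2n\vartheta_1+O(1)$, whether the latter sum runs over odd or over even $i$. Therefore
\begin{equation}\label{eq:k3}
\E S^3=\E B^{*3}+3\E\{B^*\E(S^{*2}\mid\W)\}=\frac{\E\tau^3/4+3\vartheta_1}{\sqrt n}+O(n^{-1})=\frac{\kappa_1}{\sqrt n}+O(n^{-1}).
\end{equation}
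In \eqref{eq:EV}, the alternating sum has covariance $O(1)$ with $\sum_i\tau_i$, by Lemma \ref{lem:cov}. The last term contributes $O(1/n)$ to $\Cov(B^*,V)$, by the Cauchy--Schwarz inequality. Thus
\[
\Cov(B^*,V)=n^{-1/2}(\E\tau^3/4+\vartheta_1)+O(n^{-1}).
\]
Only the terms of $V$ that are linear in the signs are correlated with $S^*$ given $\W$. By \eqref{eq:D} and \eqref{eq:link},
\begin{align*}
\sqrt n\,\E(S^*V)={}&\frac1{2n}\sum_{i\text{ odd}}\E\big\{(\tau_i+\tau_{i+1})(g_i-g_{i+1})^2\big\}\\
&+\frac1{2n}\sum_{i\text{ even},\,i<N}\E\big[(g_i-g_{i+1})(\tau_i-\tau_{i+1})\{(g_i-g_{i-1})+(g_{i+1}-g_{i+2})\}\big].
\end{align*}
Applying Lemma \ref{lem:order}(i) and shifting indices, this equals, up to $O(1/n)$,
\[
\tfrac12\big\langle\tau_+(g_0-g_+)^2+\tau_-(g_0-g_-)^2+(g_0-g_-)(g_0-g_+)(2\tau_0-\tau_+-\tau_-)\big\rangle=\vartheta_1+\vartheta_2 .
\]
We conclude that
\begin{equation}\label{eq:cov}
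\Cov(S,V)=\frac{2\kappa_1+\kappa_2}{3\sqrt n}+O(n^{-1}).
\end{equation}
Insert \eqref{eq:k3}, \eqref{eq:cov} and $y=x+O(1/n)$ in Proposition \ref{prop:gen} to obtain \eqref{eq:edge}. The correction term is even in $x$, so it cancels from the two-sided probability.\qed

\section{Proof of Theorem \ref{thm:pp}}

\noindent\textbf{Step (1).} We prove part (i). Let $\U$ be generated by the covariates and the labeling, and define $Z_j$ and $\xi_j$ as in Appendix \ref{app:two}. Conditions (A1) and (A3) follow as they did there. Put $\bar\tau(x)=\E(\tau\mid X=x)$. Let $v(x)$ be the sum of the conditional variances of $Y(1)$ and $Y(0)$, and let $\mu_3(x)$ be the difference of their conditional third central moments. Then $B=\sum_i\bar\tau(X_i)/(2\sqrt n)$, and
\begin{align*}
\Var(D_j\mid\U)&=\tfrac12\{v(X_{2j-1})+v(X_{2j})\}+\{\bar g(X_{2j-1})-\bar g(X_{2j})\}^2,\\
\{\E(D_j-\Delta\mid\U)\}^2&=\tfrac12\{\bar\tau^2(X_{2j-1})+\bar\tau^2(X_{2j})\}-\tfrac14\{\bar\tau(X_{2j-1})-\bar\tau(X_{2j})\}^2 .
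\end{align*}
Write $\Pb_Nf=N^{-1}\sum_if(X_i)$. By Assumption \ref{ass:lip}, almost surely,
\[
\sigma^2=\Pb_Nv+O(r_n),\qquad V_0=\Pb_N(v+\bar\tau^2/2)+O(r_n).
\]
The contribution of a pair of pairs to $n\mu$ or to $n\chi$ is a Lipschitz function of its four covariate values. When all four equal $x$, the contributions are $2\mu_3(x)$ and $2\{\mu_3(x)+\bar\tau(x)v(x)\}$. Hence
\[
\mu=\Pb_N\mu_3+O(r_n^{1/2}),\qquad\chi=\Pb_N(\mu_3+\bar\tau v)+O(r_n^{1/2}).
\]
For a bounded $f$ and $u=t/(2\sqrt n)$ small, $\E\{(\Pb_Nf)e^{\ii tB}\}/\E e^{\ii tB}=\E(fe^{\ii u\bar\tau})/\E e^{\ii u\bar\tau}$. Expanding this ratio in $u$ shows that (A2) holds with $\eps=n^{-1}+r_n$.

Direct expansion gives $\gamma=\E(\mu_3+\tfrac32\bar\tau v+\tfrac14\bar\tau^3)$. By \eqref{eq:cum}, both $\E S^3$ and $\Cov(S,V^{pp})$ equal $\gamma/\sqrt n+O(\eps)$, and $\bar v=\nu^2+O(r_n)$. Proposition \ref{prop:gen} gives part (i).

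\medskip\noindent\textbf{Step (2).} We prove part (ii). Let $\ell$ be the largest even integer with $J=\ell^d\leq N/8$. Let $X$ be uniform on a grid of $J$ points with spacing $1/\ell$. Give the grid points the values $\bar\tau=\pm\delta$, alternating in the order of $h$. Let $Y(0)$ and $Y(1)-\bar\tau(X)$ be standard normal and independent of $X$. For $\delta\leq1$ this law is in $\mathcal P_6$, and for $\delta=1/(2\ell)$ it satisfies Assumption \ref{ass:lip}(ii).

Write $t_i=\bar\tau(X_i)$. Conditioning on $\U$ and then applying Lemma \ref{lem:order}(i), with periods $2$ and $4$,
\[
\E V^{pp}-\nu^2=\frac1{32n}\sum_i\E(t_i+t_{i+1}-t_{i+2}-t_{i+3})^2-\frac1{16n}\sum_i\E(t_i-t_{i+1})^2+O(\delta^2/n).
\]
The sorted sequence has at most $J-1$ sign changes, so the second sum is at most $4\delta^2(J-1)$. Since $N/J\geq8$, two consecutive grid points are both drawn at least twice with probability at least $3/4$. Each such event contributes $16\delta^2$ to the first sum. Hence
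\[
\E V^{pp}-\nu^2\geq\frac{\delta^2(J-1)}{8n}-\frac{C\delta^2}n\geq c\delta^2 .
\]
By Step (1) of Appendix \ref{app:two}, Proposition \ref{prop:gen} applies with $\eps=1/n$. The coverage probability is thus
\[
2\Phi\big(z_{\alpha/2}\sqrt{\E V^{pp}}/\nu\big)-1+O(1/n)\geq1-\alpha+c\delta^2-C/n .
\]
The choices $\delta=1/(2\ell)$ and $\delta=1$ give the two claims.\qed

\section{Proof of Theorem \ref{thm:one}}

Let $\tilde K$ and $\tilde\kappa_l$ denote $K$ and $\hat\kappa_l$ with $\Delta$ in place of $\hat\Delta$. We use $\sum_p|c_p|\leq2^{m+1}$ and, in part (i), $4^m\leq Cn^{0.07}$.

\medskip\noindent\textbf{Step (1).} Expanding the cube gives
\[
\tilde K(i;l,l')=2s_i\big\{\tilde Y_i^3-\tfrac32\tilde Y_i^2(\tilde Y_l+\tilde Y_{l'})+3\tilde Y_i\tilde Y_l\tilde Y_{l'}+b(\tilde Y_l,\tilde Y_{l'})\big\}
\]
for a polynomial $b$. If the units lie in different pairs, their signs are independent. We have $\E(2s_i\tilde Y_i^r\mid\W)=\tilde Y_i(1)^r-\tilde Y_i(0)^r$ and $\E(\tilde Y_l\mid\W)=g_l$. We also have $\tilde Y(1)^3-\tilde Y(0)^3=\tau^3/4+3\tau g^2$ and $\tilde Y(1)^2-\tilde Y(0)^2=2\tau g$. Therefore $\E\{\tilde K(i;l,l')\mid\W\}=\Gamma(i;l,l')$.

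The conditional expectation of $\Gamma$ given $\U$ is a bounded function of the three values of $U$. By Lemma \ref{lem:lag}, and allowing $O(4^mm/n)$ for the omitted end terms,
\begin{equation}\label{eq:bias}
|\E\tilde\kappa_l-\kappa_l|\leq Cm^{-1/2},\qquad l=1,2 .
\end{equation}

\medskip\noindent\textbf{Step (2).} Fix $p$ and $p'$, and consider the corresponding average of $\tilde K$ over $i$. Given $\U$, its terms have bounded second moments and are $O(m)$-dependent, so its conditional variance is $O(m/n)$. Changing one unsorted $U_i$ changes its conditional mean by $O(m/n)$. By the Efron--Stein inequality, that mean has variance $O(m^2/n)$. Thus $\Var\tilde\kappa_l\leq C16^mm^2/n$.

If $|\hat\Delta-\Delta|\leq1$, then
\[
|\hat\kappa_l-\tilde\kappa_l|\leq C4^m|\hat\Delta-\Delta|\Big(1+N^{-1}\sum_iY_i^2\Big).
\]
By Chebyshev's inequality and Theorem \ref{thm:var}, outside an event of probability $Cn^{-3/4}$,
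\[
|\hat\Delta-\Delta|+|\hat V-\nu^2|\leq Cn^{-1/8},\qquad N^{-1}\sum_iY_i^2\leq C,\qquad|\tilde\kappa_l-\E\tilde\kappa_l|\leq n^{-1/20}.
\]
On the remaining event, $|\hat\kappa_l-\E\tilde\kappa_l|\leq Cn^{-1/20}$.

\medskip\noindent\textbf{Step (3).} Let $z^*$ be \eqref{eq:crit} with $\kappa_1,\kappa_2,\nu^2$ in place of their estimators, and put
\[
b_n=\max_l|\E\tilde\kappa_l-\kappa_l|+n^{-1/20}.
\]
By Step (2), $|\hat z_\alpha-z^*|\leq Cb_n/\sqrt n$ outside an event of probability $Cn^{-3/4}$. Applying \eqref{eq:edge} at the two nonrandom points $z^*\pm Cb_n/\sqrt n$ gives
\[
e_n(P)\leq Cb_nn^{-1/2}+Cn^{-3/4}.
\]
Part (i) follows from \eqref{eq:bias}. For fixed $m$, $h$ and $P$, the last assertion of Lemma \ref{lem:lag} and $\sum_pc_p=1$ show that $\E\tilde\kappa_l$ and $\kappa_l$ have the same limit. Then $b_n\to0$, which proves part (ii).

For part (iii), the conditional mean of $\Gamma(i;l,l')$ given the covariates is a Lipschitz function of $(X_i,X_l,X_{l'})$. Its value at $(X,X,X)$ has expectation $\gamma$. Assumption \ref{ass:lip} therefore gives
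\[
\E(\tilde\kappa_l-\gamma)^2+\E(V^{pp}-\nu^2)^2\leq C(n^{-1}+r_n).
\]
As in Step (2), for each fixed $b>0$ the estimators $\hat\kappa_1$, $\hat\kappa_2$ and $\hat V^{pp}$ are within $b$ of $\gamma$, $\gamma$ and $\nu^2$, outside an event of probability $o(n^{-1/2})$. Repeat the preceding comparison with Theorem \ref{thm:pp}(i) in place of \eqref{eq:edge}, and let $b\downarrow0$.\qed

\section{Proof of Theorem \ref{thm:tuple}}

Let $e_i=\beta_{A_i}\{Y_i-\mu_{A_i}\}$ with $\mu_a=\E Y(a)$, and put $\tau_i=\sum_a\beta_a\{Y_i(a)-\mu_a\}$. Write \eqref{eq:Vk} as $\mathcal B(\hat e,\hat e)$ for a symmetric bilinear form $\mathcal B$, and let $V=\mathcal B(e,e)$. We have $S=\sqrt n(\hat\theta-\theta)=n^{-1/2}\sum_ie_i$ and $\E(e_i\mid\W)=\tau_i/k$. Conditioning on $\W$ gives
\[
\nu^2=\frac1n\sum_j\E\Big(\sum_{i\in G_j}e_i\Big)^2-\frac2{nk^2}\sum_{l=1}^{k-1}\ \sum_{i\leq N-l,\ i\notin I_l}\E\tau_i\tau_{i+l}.
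\]
For $i\in I_l$, $\E(e_ie_{i+l}\mid\W)=\tau_i\tau_{i+l}/k^2$. The set $I_l$ occupies $l$ residue classes modulo $k$, and its complement occupies $k-l$. Lemma \ref{lem:order}(i) therefore gives $\E V=\nu^2+O(1/n)$.

Take $Z_j$ to be the data of group $j$. Conditions (A1) and (A2) hold with $\eps=1/n$ as in Appendix \ref{app:two}, now with period $k$ and windows of length at most $2k$. The bound on the characteristic function comes from the unit with label $1$, and $\bar v\geq c$ because $\nu^2\geq\E\sigma^2\geq c$.

For (A3), let $\delta_a=\bar Y_a-\mu_a$ and $e_i^a=\beta_a1\{A_i=a\}$. Then $\hat e=e-\sum_a\delta_ae^a$, and $\mathcal B(e^a,e^b)$ is bounded. Hence
\[
|\hat V_k-V|\leq C\sum_a\{\delta_a^2+\mathcal B(e,e^a)^2\}.
\]
Both $\delta_a$ and $\mathcal B(e,e^a)$ are local averages, and $\E\delta_a^2=O(1/n)$. Apart from boundedly many end terms, $n\E\{\mathcal B(e,e^a)\mid\W\}$ is a linear combination of sums of $\tau_i$ over residue classes. Since $\E\tau=0$, parts (i) and (ii) of Lemma \ref{lem:order} give $\E\mathcal B(e,e^a)^2=O(1/n)$. Proposition \ref{prop:gen} now applies with $y=x+O(1/n)$, and its even correction term cancels.\qed

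\section{Technical Lemmas}

Throughout this appendix, $U_1<\dots<U_N$ are uniform order statistics, and $(N)_b=N!/(N-b)!$.

\begin{lem}\label{lem:order}
Fix a period $k$ and a window length $b$. Let $r:[0,1]^b\to[-1,1]$ and $t:[0,1]\to[-1,1]$ be measurable, with $\int t=0$. For $i\leq N-b+1$, put $r_i=r(U_i,\dots,U_{i+b-1})$, and define
\[
R=\sum_ir_i,\qquad R_a=\sum_{i\equiv a\ (\mathrm{mod}\ k)}r_i,\qquad H=\sum_{i\leq N}t(U_i).
\]
With constants that depend only on $k$ and $b$:
\begin{enumerate}[label=(\roman*)]
\item $|\E R_a-\E R/k|\leq C$ and $|\Cov(R_a,H)-\Cov(R,H)/k|\leq C$;
\item $\Var R_a\leq CN$;
\item $|\E\{(R_a-\E R_a)e^{\ii uH}\}-\ii u\Cov(R_a,H)\E e^{\ii uH}|\leq CNu^2$ for $|u|\leq c$.
\end{enumerate}
\end{lem}

\begin{proof}
For a $k$th root of unity $\zeta$, let $R^\zeta=\sum_i\zeta^{i-1}r_i$. Then $R^1=R$ and $R_a=k^{-1}\sum_\zeta\zeta^{1-a}R^\zeta$. For $\zeta\neq1$ and $p,p'\geq0$, the identity $(p+p')^2-|\zeta p+p'|^2=2pp'(1-\operatorname{Re}\zeta)$ implies
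\begin{equation}\label{eq:root}
|\zeta p+p'|\leq p+p'-c\min(p,p').
\end{equation}

For complex $z$, let $f(u)=e^{zt(u)}/\int e^{zt}$. Then $\int f=1$, and for any small $\eta>0$ we have $|f-1|\leq\eta$ on a disc $|z|\leq z_0(\eta)$. Summing over the $b$ points that form a window, and applying the binomial theorem to the number of points on its left, gives
\[
G_\zeta(z):=\frac{\E(R^\zeta e^{zH})}{\E e^{zH}}=(N)_b\int_{u_1<\dots<u_b}r(u)\prod_{l=1}^bf(u_l)\,\Big(\zeta\int_0^{u_1}f+\int_{u_b}^1f\Big)^{N-b}du .
\]
Put $p=u_1$, $p'=1-u_b$ and $\delta=u_b-u_1$. If $\zeta=1$, the expression in parentheses equals $1-\int_{u_1}^{u_b}f$ and has modulus at most $1-(1-\eta)\delta$. Hence $|G_1|\leq CN$.

If $\zeta\neq1$, use $\int f=1$ to eliminate the integral over the longer of the two outer intervals. The expression in parentheses is then within $\eta\{\delta+2\min(p,p')\}$ of $\zeta p+p'$. By \eqref{eq:root}, for small $\eta$ its modulus is at most $1-c\{\delta+\min(p,p')\}$. The integral of $\exp[-cN\{\delta+\min(p,p')\}]$ over the simplex is $O(N^{-b})$, so $|G_\zeta|\leq C$.

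Each $G_\zeta$ is analytic on the disc. Its value at $0$ is $\E R^\zeta$, and its derivative there is $\E(R^\zeta H)$. Cauchy's estimates give (i) and (iii).

For (ii), changing one unsorted point changes $R$ by at most $C$, so $\Var R\leq CN$ by the Efron--Stein inequality. For $\zeta\neq1$, expand $\E|R^\zeta|^2$. Overlapping windows contribute $O(N)$. Disjoint windows contribute twice the real part of
\[
(N)_{2b}\,\zeta^b\int_{u_1<\dots<u_b<u_1'<\dots<u_b'}r(u)r(u')(\zeta p+p')^{N-2b}\,du\,du',
\]
where now $p=u_1'-u_b$ and $p'=u_1+1-u_b'$. Let $\delta$ and $\delta'$ be the lengths of the two windows. By \eqref{eq:root}, $|\zeta p+p'|\leq1-\delta-\delta'-c\min(p,p')$. The integral is therefore $O(N^{-2(b-1)-1})$, and $\E|R^\zeta|^2\leq CN$.
\end{proof}

\begin{lem}\label{lem:cov}
In the setting of Appendix \ref{app:two}, let $f(i,l)$ be a quadratic polynomial with bounded coefficients in the potential outcomes of units $i$ and $l$. For $a=0,1$,
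\[
\Cov\Big(\sum_i\tau_i,\sum_{i\equiv a\ (\mathrm{mod}\ 2)}f(i,i+1)\Big)=n\big\langle\tau_0\{f(-,0)+f(0,+)-f(-,+)\}\big\rangle+O(1).
\]
\end{lem}

\begin{proof}
Let $F=\sum_{i<N}f(i,i+1)$. For each unit in the unsorted sample, the value of $F$ after deleting that unit is independent of its $\tau$, which has mean zero. Subtracting these values shows that
\[
\Cov\Big(\sum_i\tau_i,F\Big)=N\big\langle\tau_0\{f(-,0)+f(0,+)-f(-,+)\}\big\rangle+O(1),
\]
where the error comes from the two end units. For $F'=\sum_{i<N}(-1)^if(i,i+1)$, conditioning on $\U$ gives
\[
\Cov\Big(\sum_i\tau_i,F'\Big)=\Cov\Big(\sum_i\E(\tau_i\mid\U),\E(F'\mid\U)\Big)+\sum_{i<N}(-1)^i\,\E\Cov\{\tau_i+\tau_{i+1},f(i,i+1)\mid\U\}.
\]
Both terms are $O(1)$ by Lemma \ref{lem:order}(i). The sums in the statement are $(F\pm F')/2$.
\end{proof}

\begin{lem}\label{lem:lag}
Let $f:[0,1]^3\to[-1,1]$ be measurable, and put $M_{pp'}=N^{-1}\sum_i\E f(U_{i-1-p},U_i,U_{i+1+p'})$, where the sum runs over all admissible $i$. Then $\sum_{p=1}^mc_p=1$, and for $1\leq m\leq1+(\log n)/20$,
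\[
\Big|\sum_{p,p'=1}^mc_pc_{p'}M_{pp'}-M_{00}\Big|\leq Cm^{-1/2}.
\]
If $p$ and $p'$ are fixed and $f$ is a fixed finite sum of products $f_1(u_1)f_2(u_2)f_3(u_3)$ of bounded functions, then $M_{pp'}\to\int f(u,u,u)\,du$.
\end{lem}

\begin{proof}
Let $F(u,s,s')=f(u-s/N,u,u+s'/N)$ when the arguments lie in $[0,1]$, and let $F=0$ otherwise. Counting the points in the two gaps gives
\[
M_{pp'}=\frac{(N)_3}{N^3}\int_0^1\!\int_0^\infty\!\!\int_0^\infty F(u,s,s')\,\frac{(N-3)_{p+p'}}{N^{p+p'}}\,\frac{s^ps'^{p'}}{p!\,p'!}\Big(1-\frac{s+s'}N\Big)^{N-3-p-p'}ds\,ds'\,du .
\]
Let $p,p'\leq m$. On $s+s'\leq N^{1/8}$, the kernel multiplying $F$ equals $e^{-s-s'}s^ps'^{p'}/(p!\,p'!)$ times $1+O(N^{-3/4})$. On the rest of the support of $F$, both kernels are at most $(s+s')^{2m}e^{-(s+s')/2}$, whose integral there is $O(1/N)$. Replacing the first kernel by the second therefore changes $M_{pp'}$ by $O(N^{-3/4})$.

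The Laguerre polynomials $L_l(s)=\sum_{p=0}^l(-1)^p\binom lp s^p/p!$ are orthonormal for the weight $e^{-s}$ on $(0,\infty)$. Let $\Lambda=m^{-1}\sum_{l=1}^mL_l$. Since $\sum_{l=p}^m\binom lp=\binom{m+1}{p+1}$,
\[
\sum_{p=1}^mc_p\frac{s^p}{p!}=1-\Lambda(s),\qquad\int_0^\infty\Lambda e^{-s}\,ds=0,\qquad\int_0^\infty|\Lambda|e^{-s}\,ds\leq m^{-1/2}.
\]
The first two identities give $\sum_pc_p=1$. The quantity to be bounded is at most
\[
\iint\big|\{1-\Lambda(s)\}\{1-\Lambda(s')\}-1\big|e^{-s-s'}\,ds\,ds'+C4^mN^{-3/4}\leq Cm^{-1/2}.
\]

For the last assertion, each unit appears at most once in each of the three positions. Replacing a factor $f_l$ by a continuous function with the same bound thus changes $M_{pp'}$ by at most a constant times their $L^1$ distance. For continuous factors the claim follows because the largest spacing tends to zero in probability.
\end{proof}

\section*{References}
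\begingroup\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{2pt}
\noindent\hspace*{-1.5em}Abadie, A. and G. W. Imbens (2006). Large sample properties of matching estimators for average treatment effects. \emph{Econometrica} 74, 235--267.

Abadie, A. and G. W. Imbens (2008). Estimation of the conditional variance in paired experiments. \emph{Annales d'\'Economie et de Statistique} 91/92, 175--187.

Athey, S. and G. W. Imbens (2017). The econometrics of randomized experiments. In \emph{Handbook of Economic Field Experiments}, Vol.~1, 73--140.

Bai, Y. (2022). Optimality of matched-pair designs in randomized controlled trials. \emph{American Economic Review} 112, 3911--3940.

Bai, Y., X. Huang, J. P. Romano, A. M. Shaikh and M. Tabord-Meehan (2026). Graph-Laplacian variance estimators for finely stratified experiments. arXiv:2608.10177.

Bai, Y., J. P. Romano and A. M. Shaikh (2022). Inference in experiments with matched pairs. \emph{Journal of the American Statistical Association} 117, 1726--1737.

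Bhattacharya, P. K. (1974). Convergence of sample paths of normalized sums of induced order statistics. \emph{Annals of Statistics} 2, 1034--1039.

Bruhn, M. and D. McKenzie (2009). In pursuit of balance: Randomization in practice in development field experiments. \emph{American Economic Journal: Applied Economics} 1(4), 200--232.

Callaert, H. and P. Janssen (1978). The Berry--Esseen theorem for $U$-statistics. \emph{Annals of Statistics} 6, 417--421.

Cytrynbaum, M. (2021). Fine stratification of survey experiments. arXiv:2111.08157.

Cytrynbaum, M. (2026). The limits of experimental design: Covariate balance beyond low dimension. arXiv:2608.18057.

Fuller, W. A. (1970). Sampling with random stratum boundaries. \emph{Journal of the Royal Statistical Society B} 32, 209--226.

Good, I. J. and G. H. Toulmin (1956). The number of new species, and the increase in population coverage, when a sample is increased. \emph{Biometrika} 43, 45--63.

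G\"otze, F. and C. Hipp (1983). Asymptotic expansions for sums of weakly dependent random vectors. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 64, 211--239.

Hall, P. (1992). \emph{The Bootstrap and Edgeworth Expansion}. Springer.

Hansen, M. H., W. N. Hurwitz and W. G. Madow (1953). \emph{Sample Survey Methods and Theory}. Wiley.

He, Z. and A. B. Owen (2016). Extensible grids: Uniform sampling on a space filling curve. \emph{Journal of the Royal Statistical Society B} 78, 917--931.

Imbens, G. and K. Menzel (2021). A causal bootstrap. \emph{Annals of Statistics} 49, 1460--1488.

Petrov, V. V. (1995). \emph{Limit Theorems of Probability Theory}. Oxford University Press.

Wu, Y. and P. Yang (2019). Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Annals of Statistics} 47, 857--883.

Yu, H., K. Zhu and H. Liu (2024). Sharp variance estimator and causal bootstrap in stratified randomized experiments. arXiv:2401.16667.
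\par\endgroup

\end{document}
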